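\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ddc}{dd^c}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}

\title{\bf Density currents and full mass intersections\\ via convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider closed positive $(1,1)$-currents $T_1,\ldots,T_m$ in K\"ahler classes on a compact K\"ahler manifold, and a further closed positive current $T$. A theorem of Vu says that $T_1,\ldots,T_m$ are of $T$-relative full mass intersection exactly when their $T$-relative non-pluripolar product is the Dinh-Sibony product of $T_1,\ldots,T_m,T$. We give a short proof, by showing that under the full mass condition both products can be computed by ordinary convolution in a chart.
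\end{abstract}

\noindent
\textbf{\textit{Keywords:}} relative non-pluripolar product, full mass intersection, Dinh-Sibony product, regularization.

\smallskip
\noindent
\textbf{\textit{Mathematics Subject Classification 2020:}} 32U40, 32Q15.

\section{Introduction}

This note gives a simpler proof of the main theorem of \cite{Vu}, which relates two ways of intersecting currents: the non-pluripolar product of \cite{BT87,GZ,BEGZ}, in the relative form of \cite{Vu-rel}, and the product defined through density currents in \cite{DS}.

Throughout, $X$ is a compact K\"ahler manifold of dimension $n$. We are given closed positive currents $T_1,\ldots,T_m$ of bi-degree $(1,1)$ and $T$ of bi-degree $(p,p)$ on $X$, where $m\ge1$ and $m+p\le n$. Cohomology classes are written in braces, and each $\{T_j\}$ is assumed to be K\"ahler. The \emph{$T$-relative non-pluripolar product} $\langle T_1\wedge\cdots\wedge T_m\dot\wedge T\rangle$ is obtained by truncating the potentials of the $T_j$. One speaks of \emph{$T$-relative full mass intersection} if its class does not change when each $T_j$ is replaced by a cohomologous current with minimal singularities. K\"ahler forms have minimal singularities, so here the condition reads
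\begin{equation}\label{eq-full}
\{\langle T_1\wedge\cdots\wedge T_m\dot\wedge T\rangle\}=\{T_1\}\wedge\cdots\wedge\{T_m\}\wedge\{T\}.
\end{equation}
The \emph{Dinh-Sibony product} $T_1\curlywedge\cdots\curlywedge T_m\curlywedge T$, when it exists, is obtained by dilating the tensor product of the currents along the diagonal of $X^{m+1}$. Both constructions are recalled in Section~\ref{sec-prelim}.

\begin{theorem}[{\cite[Theorem 1.1]{Vu}}]\label{th-main}
In the above setting, $T_1,\ldots,T_m$ are of $T$-relative full mass intersection if and only if the Dinh-Sibony product of $T_1,\ldots,T_m,T$ is well-defined and
$$T_1\curlywedge\cdots\curlywedge T_m\curlywedge T=\langle T_1\wedge\cdots\wedge T_m\dot\wedge T\rangle .$$
\end{theorem}

The proof in \cite{Vu} first shows that every density current dominates the pull-back of the non-pluripolar product, extending a result of \cite{KV}. To do so it computes tangent currents of non-closed currents on the blowup of the diagonal. This uses the case of bounded potentials from \cite{HKV} and a quasi-continuity theorem that is uniform over a family of capacities. An estimate of the h-dimension and a computation of the total density class then turn the inequality into an equality.

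We bypass that inequality. No blowup, capacity or total density class appears below, and bounded potentials need no prior treatment. Besides classical pluripotential theory, we quote only the facts on which the definitions of the two products rest.

The key observation is that the convolutions of a potential in one chart extend, from a neighborhood of any point, to a decreasing family on $X$ with a \emph{bounded} loss of positivity (Lemma~\ref{le-glue}). This is elementary because the loss is not required to be small. A bounded loss does no harm, since full mass persists when K\"ahler forms are added to the $T_j$. It follows that products of convolutions converge to the non-pluripolar product (Theorem~\ref{th-conv}), and a computation in coordinates then gives the density currents.

That last computation follows Huynh, Kaufmann and Vu \cite[Section 3]{HKV}, who noticed that dilation along the diagonal produces convolutions. Their theorem does not apply here: it assumes convergence along \emph{all} local decreasing regularizations, which full mass does not imply (see \cite{GZ,CGZ}). Convolution is also related to the Dinh-Sibony product in \cite{Ahn}, under an integrability condition. The method of gluing convolutions by maxima comes from Demailly \cite{De92} and B{\l}ocki and Ko{\l}odziej \cite{BK}, and we compare charts through suprema over balls as in \cite{BK}. Our contribution is to use such a gluing to pass from the global mass condition to the local computation.

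\section{Preliminaries on products of currents}\label{sec-prelim}

Write $T_j=\omega_j+\ddc u_j$, with $\omega_j$ a K\"ahler form and $u_j\le-1$ an $\omega_j$-psh function. Put $\omega:=\sum_{j=1}^m\omega_j$ and $[m]:=\{1,\ldots,m\}$. The mass of a positive $(q,q)$-current $S$ on $X$ is $\|S\|:=\int_X S\wedge\omega^{n-q}$. We will use the Bedford-Taylor convergence theorem in the following form.

\begin{theorem}[{\cite{BT82}, \cite[III.3.7]{De}}]\label{th-BT}
Let $S$ be a closed positive current on $X$. For $0\le j\le q$, let $f_{j,\eps}$ be $C\omega$-psh functions, with $C$ fixed, which decrease to a bounded function $f_j$ as $\eps\searrow0$. Then
$$f_{0,\eps}\,\ddc f_{1,\eps}\wedge\cdots\wedge\ddc f_{q,\eps}\wedge S\longrightarrow f_0\,\ddc f_1\wedge\cdots\wedge\ddc f_q\wedge S .$$
\end{theorem}

By smooth decreasing approximation \cite{BK}, these products are symmetric in $f_1,\ldots,f_q$, and $\int_X f_0\,\ddc f_1\wedge S=\int_X f_1\,\ddc f_0\wedge S$ when $S$ has bi-dimension $(1,1)$.

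We turn to non-pluripolar products. For an integer $k\ge1$ and $J\subset[m]$, set
$$u_{j,k}:=\max\{u_j,-k\},\qquad T_{j,k}:=\omega_j+\ddc u_{j,k},\qquad Q_{J,k}:=\bigwedge_{j\in J}T_{j,k}\wedge T .$$
By Stokes' theorem, $c_J:=\|Q_{J,k}\|$ does not depend on $k$. The sets $G_k:=\bigcap_{j=1}^m\{u_j>-k\}$ increase to the complement of $P:=\bigcup_{j=1}^m\{u_j=-\infty\}$. The construction in \cite[Theorem 2.9 and Section 3]{Vu-rel} is based on the following locality property: for every closed positive current $S$ and $k\ge l$,
\begin{equation}\label{eq-local}
\mathbf 1_{G_l}\bigwedge_{j\in J}T_{j,k}\wedge S=\mathbf 1_{G_l}\bigwedge_{j\in J}T_{j,l}\wedge S .
\end{equation}
Hence $\mathbf 1_{G_k}Q_{J,k}$ increases to a positive current $Q_J$, which equals $Q_{J,k}$ on $G_k$ and has no mass on $P$. By definition,
$$\langle T_1\wedge\cdots\wedge T_m\dot\wedge T\rangle:=Q_{[m]} .$$

Finally we recall density currents. Let $R:=T_1\otimes\cdots\otimes T_m\otimes T$. Identify the diagonal $\Delta$ of $X^{m+1}$ with $X$. Let $\pi:E\to X$ be its normal bundle, and let $A_\lambda$ be the fiberwise multiplication by $\lambda\in\C^*$. An \emph{admissible map} is a diffeomorphism $\tau$ from a neighborhood of $\Delta$ onto a neighborhood of the zero section of $E$ which induces the identity on $\Delta$ and on its normal bundle. Such maps exist. Over a chart $W$ of $X$ there is also a holomorphic one, with values in $\pi^{-1}(W)\simeq(\C^n)^m\times W$:
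$$\tau_W(x_1,\ldots,x_m,x):=(x_1-x,\ldots,x_m-x,x).$$

\begin{theorem}[{\cite[Proposition 4.4 and Theorem 4.6]{DS}}]\label{th-DS}
As $\lambda\to\infty$, the currents $(A_\lambda)_*\tau_*R$ have bounded mass on compact subsets of $E$, and their limit values are closed and positive. If they converge along a sequence $\lambda_k\to\infty$, then $(A_{\lambda_k})_*(\tau_W)_*R$ has the same limit on $\pi^{-1}(W)$.
\end{theorem}

\begin{definition}
These limit values are the \emph{density currents} of $T_1,\ldots,T_m,T$. If there is only one, and it has the form $\pi^*Q$, then the \emph{Dinh-Sibony product} is said to be well-defined and $T_1\curlywedge\cdots\curlywedge T_m\curlywedge T:=Q$.
\end{definition}

Density currents are often extended by zero to the projective compactification of $E$. This has no effect on the definition.

\section{Proof of the main theorem}

We first check that full mass passes to subproducts. This is known \cite[Lemma 4.10]{Vu-rel}, but a single integration by parts proves it. We use the standard cut-off functions (compare \cite{BEGZ,Vu-rel})
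$$\chi_k:=\max\Big\{1+\frac1k\sum_{j=1}^m u_j,\,0\Big\}.$$
They satisfy $0\le\chi_k\le\mathbf 1_{G_k}$ and $\ddc\chi_k\ge-\omega/k$, and they increase to $\mathbf 1_{X\setminus P}$.

\begin{lemma}\label{le-sub}
If \eqref{eq-full} holds, then $\|Q_J\|=c_J$ for every $J\subset[m]$.
\end{lemma}

\begin{proof}
The case $J=[m]$ follows from \eqref{eq-full}. It is therefore enough to pass from $I=J\cup\{i\}$ to $J$, where $i\notin J$. Put $S_k:=Q_{J,k}\wedge\omega^{n-p-|I|}$, so that $\int_X\omega_i\wedge S_k=c_I$ and $\int_X\omega\wedge S_k=c_J$. Let $k\ge l$. By \eqref{eq-local} with $S=T_{i,l}\wedge T$, we have $T_{i,l}\wedge Q_{J,k}=Q_I$ on $G_l$. Since $0\le-u_{i,l}\le l$, we get
\begin{align*}
\int_{G_k}\omega_i\wedge S_k\ge\int_X\chi_k\,\omega_i\wedge S_k
&=\int_X\chi_k\,T_{i,l}\wedge S_k+\int_X(-u_{i,l})\,\ddc\chi_k\wedge S_k\\
&\ge\int_{G_l}\chi_k\,Q_I\wedge\omega^{n-p-|I|}-\frac lk\,c_J .
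\end{align*}
As $k\to\infty$ and then $l\to\infty$, the last line tends to $\|Q_I\|=c_I$. Thus $\int_{X\setminus G_k}\omega_i\wedge S_k\to0$. Because $\omega_i$ is K\"ahler, the mass of $Q_{J,k}$ outside $G_k$ tends to $0$, that is, $\|Q_J\|=c_J$.
\end{proof}

Next we need an estimate for convolutions. On $\C^n$, let $\beta:=\ddc|z|^2$, and let $Lf:=\ddc f\wedge\beta^{n-1}/\beta^n$, a positive multiple of the Laplacian. Fix a smooth radial function $\rho$, positive on the open unit ball and zero outside it, with $\int\rho\,\beta^n=1$. Let $w\not\equiv-\infty$ be psh on a domain of $\C^n$. For $x$ in a given compact subset and small $\eps,r>0$, put
$$w_\eps(x):=\int w(x+\eps y)\,\rho(y)\,\beta(y)^n,$$
$$M_w(x,r):=\max_{|z-x|\le r}w(z),\qquad D_w(x,r):=M_w(x,3r)-M_w(x,r).$$
The functions $w_\eps$ are smooth and psh, and they decrease to $w$ as $\eps\searrow0$. The function $M_w(x,r)$ is finite and convex in $\log r$, and it decreases to $w(x)$ as $r\searrow0$. It is continuous in $x$, since $M_w(x',r)$ lies between the two values $M_w(x,r\pm|x-x'|)$. Consequently:
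\begin{itemize}
\item[$(*)$] $D_w(x,r)\ge0$ is continuous in $x$ and non-decreasing in $r$, hence uniformly bounded for small $r$. It tends to $0$ with $r$ whenever $w(x)>-\infty$.
\end{itemize}

\begin{lemma}\label{le-est}
There is a constant $C$, depending only on $\rho$, such that
$$|w_\eps(x)-M_w(x,3\eps)|\le C D_w(x,\eps)\quad\text{and}\quad 0\le\eps^2Lw_\eps(x)\le C D_w(x,\eps).$$
\end{lemma}

\begin{proof}
The function $g(y):=M_w(x,3\eps)-w(x+\eps y)$ is superharmonic and non-negative on the ball $B(0,3)$. It equals $D_w(x,\eps)$ at some point $y_0$ with $|y_0|\le1$. Since $B(0,1)\subset B(y_0,2)\subset B(0,3)$, the mean value inequality on $B(y_0,2)$ bounds $\int_{B(0,1)}g\,\beta^n$ by a dimensional constant times $D_w(x,\eps)$. It remains to note that
$$M_w(x,3\eps)-w_\eps(x)=\int g\,\rho\,\beta^n,\qquad \eps^2Lw_\eps(x)=-\int g\,(L\rho)\,\beta^n ,$$
and that $Lw_\eps\ge0$ because $w_\eps$ is psh.
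\end{proof}

From now on, $W$ is an arbitrary coordinate ball in $X$. On $W$ write $\omega_j=\ddc h_j$ with $h_j$ smooth. Put $w_j:=u_j+h_j$, so that $T_j=\ddc w_j$, and let $w_{j,\eps}:=(w_j)_\eps$. The following lemma is the key step.

\begin{lemma}\label{le-glue}
Let $a\in W$ and $j\in[m]$. There are a constant $b>0$, a neighborhood $U$ of $a$ and, for small $\eps>0$, continuous $(\omega_j+b\omega)$-psh functions $v_{j,\eps}$ on $X$ which decrease to $u_j$ as $\eps\searrow0$ and satisfy $v_{j,\eps}=w_{j,\eps}-h_j$ on $U$.
\end{lemma}

\begin{proof}
Choose finitely many coordinate balls $W_\alpha$, open sets $U_\alpha\Subset W_\alpha$ and smooth functions $0\le\eta_\alpha\le1$ with compact support in $U_\alpha$, such that $\max_\alpha\eta_\alpha=1$ on $X$. We arrange that $W_0=W$ and that $a\notin\overline U_\alpha$ for $\alpha\ne0$. Let $h^\alpha$ be a smooth potential of $\omega_j$ on $W_\alpha$, with $h^0=h_j$. Convolving in the coordinates of $W_\alpha$, define
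$$g_{\alpha,\eps}:=(u_j+h^\alpha)_\eps-h^\alpha\quad\text{on } U_\alpha .$$
These functions are smooth and $\omega_j$-psh, and they decrease to $u_j$.

Let $N_\eps(x)$ be the maximum of $u_j$ on the closed $\omega$-geodesic ball with center $x$ and radius $\eps$. For $x\in U_\alpha$ and small $\eps$, this ball lies between the coordinate balls with center $x$ and radii $3^{-s}\eps$ and $3^s\eps$, for a fixed integer $s\ge1$. So, with $w=u_j+h^\alpha$,
$$M_w(x,3^{-s}\eps)-O(1)\le N_\eps(x)\le M_w(x,3^s\eps)+O(1).$$
Each of $M_w(x,3^{\pm s}\eps)$ differs from $M_w(x,3\eps)$ by a sum of at most $s+1$ values of $D_w$. By $(*)$ and Lemma~\ref{le-est}, there is thus a constant $C>0$, independent of $\eps$ and $\alpha$, with
$$|g_{\alpha,\eps}-N_\eps|\le C\quad\text{on }U_\alpha .$$

Choose $b>0$ with $3C\,\ddc\eta_\alpha\ge-b\omega$ for all $\alpha$, and set
$$v_{j,\eps}(x):=\max_{\alpha:\ x\in U_\alpha}\big\{g_{\alpha,\eps}(x)+3C(\eta_\alpha(x)-1)\big\}.$$
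A term with $\eta_\alpha(x)=0$ is at most $N_\eps(x)-2C$, while a term with $\eta_\alpha(x)=1$ is at least $N_\eps(x)-C$. Hence the term of index $\alpha$ can be discarded near $\partial U_\alpha$. So $v_{j,\eps}$ is locally a maximum of finitely many smooth $(\omega_j+b\omega)$-psh functions. It decreases to $u_j$ because $\max_\alpha\eta_\alpha=1$. On $U:=X\setminus\bigcup_{\alpha\ne0}\overline U_\alpha$ only the index $0$ occurs and $\eta_0=1$, so $v_{j,\eps}=g_{0,\eps}$ there.
\end{proof}

We can now compute non-pluripolar products by convolution. With the functions $v_{j,\eps}$ at hand, the argument is the familiar one of a lower bound followed by a comparison of masses; compare \cite{GZ,BEGZ,DDL,Vu-rel}.

\begin{theorem}\label{th-conv}
If \eqref{eq-full} holds, then for every $J\subset[m]$,
$$\bigwedge_{j\in J}\ddc w_{j,\eps}\wedge T\longrightarrow Q_J\quad\text{on $W$ as }\eps\to0 .$$
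\end{theorem}

\begin{proof}
It suffices to prove this near a given point $a\in W$. Take $v_{1,\eps},\ldots,v_{m,\eps}$ from Lemma~\ref{le-glue}, with common $b$ and $U$. For small $\eps$ they are negative, since the compact sets $\{v_{j,\eps}\ge0\}$ decrease to the empty set. Put $T_j^\eps:=\omega_j+\ddc v_{j,\eps}$. We claim that, on $X$,
\begin{equation}\label{eq-claim}
F_\eps:=\bigwedge_{j\in J}(T_j^\eps+b\omega)\wedge T\longrightarrow F:=\sum_{I\subset J}(b\omega)^{|J\setminus I|}\wedge Q_I .
\end{equation}

The continuous functions $\chi_{k,\eps}:=\max\{1+k^{-1}\sum_{j=1}^m v_{j,\eps},0\}$ take values in $[0,1]$ and decrease to $\chi_k$ as $\eps\searrow0$. On the open set $\{\chi_{k,\eps}>0\}$ we have $v_{j,\eps}>-k$ for all $j$. As $F_\eps$ is positive, it follows that
$$F_\eps\ge\chi_{k,\eps}F_\eps=\chi_{k,\eps}\bigwedge_{j\in J}\big(\omega_j+b\omega+\ddc\max\{v_{j,\eps},-k\}\big)\wedge T .$$
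By Theorem~\ref{th-BT}, as $\eps\to0$ the right-hand side tends to
$$\chi_k\bigwedge_{j\in J}(T_{j,k}+b\omega)\wedge T=\chi_k\sum_{I\subset J}(b\omega)^{|J\setminus I|}\wedge Q_{I,k}=\chi_kF .$$
Now let $k\to\infty$. Since $F$ has no mass on $P$, every limit value of $F_\eps$ is at least $F$. On the other hand, Stokes' theorem and Lemma~\ref{le-sub} give
$$\|F_\eps\|=\sum_{I\subset J}b^{|J\setminus I|}c_I=\|F\| .$$
So every limit value equals $F$, which proves \eqref{eq-claim}.

Expand $F_\eps$ in powers of $b\omega$. By induction on $|J|$, starting from $J=\varnothing$, we deduce from \eqref{eq-claim} that $\bigwedge_{j\in J}T_j^\eps\wedge T\to Q_J$. Since $T_j^\eps=\ddc w_{j,\eps}$ on $U$, the theorem follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th-main}]
Suppose that \eqref{eq-full} holds, and let $S$ be a density current. We have to show that $S=\pi^*Q_{[m]}$ over $W$. Use coordinates $(y,x)=(y_1,\ldots,y_m,x)$ on $(\C^n)^m\times W$. By Theorem~\ref{th-DS}, $S$ is there a limit value of $R_\lambda:=(A_\lambda)_*(\tau_W)_*R$, which is the pull-back of $R$ by
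$$(y,x)\longmapsto(x+y_1/\lambda,\ldots,x+y_m/\lambda,x).$$

As in \cite{HKV}, we test $R_\lambda$ against product forms. For $J\subset[m]$ and a test form $\phi$ on $W$ of bi-degree $(n-p-|J|,n-p-|J|)$, let
$$\Phi_J:=\phi(x)\wedge\bigwedge_{j\in J}\rho(y_j)\beta(y_j)^n\wedge\bigwedge_{j\notin J}\rho(y_j)\beta(y_j)^{n-1}.$$
For $|\lambda|$ large and $\eps:=|\lambda|^{-1}$, we have
\begin{equation}\label{eq-pair}
\langle R_\lambda,\Phi_J\rangle=\int_W\Big(\prod_{j\notin J}\eps^2Lw_{j,\eps}\Big)\bigwedge_{j\in J}\ddc w_{j,\eps}\wedge T\wedge\phi .
\end{equation}
Indeed, if the $w_j$ are smooth, then $R_\lambda=\bigwedge_j\ddc[w_j(x+y_j/\lambda)]\wedge\pi^*T$, and we integrate in each $y_j$, using that $\rho$ is radial. For $j\in J$ only the derivatives in $x$ contribute, and they give $\ddc w_{j,\eps}$. For $j\notin J$ only those in $y_j$ contribute, and they give $\eps^2Lw_{j,\eps}$. The general case follows by smoothing the $w_j$ with $\lambda$ fixed, since both sides of \eqref{eq-pair} are continuous under $L^1_{loc}$ convergence of the $w_j$.

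Suppose that $J\ne[m]$. Pick $i\notin J$ and take $\phi=\eta\,\beta^{n-p-|J|}$ with $\eta\ge0$. By Lemma~\ref{le-est} and $(*)$, for small $r$ and $\eps\le r$ the product over $j\notin J$ in \eqref{eq-pair} lies between $0$ and $CD_{w_i}(\cdot,r)$ on the support of $\eta$, with $C$ independent of $\eps$ and $r$. Theorem~\ref{th-conv} then gives
$$\limsup_{\lambda\to\infty}|\langle R_\lambda,\Phi_J\rangle|\le C\int_W D_{w_i}(\cdot,r)\,Q_J\wedge\phi .$$
The right-hand side tends to $0$ with $r$, by $(*)$ and because $Q_J$ has no mass on $P$. Hence $\langle R_\lambda,\Phi_J\rangle\to0$. Replacing $\lambda$ by $t\lambda$, we get $\langle S,A_t^*\Phi_J\rangle=0$ for every $t>0$.

It follows that a positive measure of the form
$$S\wedge\beta(x)^q\wedge\beta(y_1)^{q_1}\wedge\cdots\wedge\beta(y_m)^{q_m}$$
vanishes unless $q_1=\cdots=q_m=n$. When all $q_j\ge n-1$, this is what we have just proved, since $\eta$ and $t$ are arbitrary. When some $q_j\le n-2$, it holds because $R_\lambda$ has degree at most $2$ in $dy_j,d\bar y_j$. In other words, every diagonal coefficient of $S$ whose monomial involves a fiber differential is zero.

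This forces $S$ to be a pull-back, as in \cite[Lemma 3.4]{DS}; here is the argument. Each coefficient of a positive current is dominated by a dimensional constant times the sum $\sigma$ of the diagonal coefficients \cite[III.1.14]{De}. Let $\mu$ be a coefficient of $S$ whose monomial contains $s\ge1$ fiber differentials. In the coordinates $(y/t,x)$ the domination reads $t^s|\mu|\le C\sigma$, and letting $t\to\infty$ gives $\mu=0$. So $S$ involves only $dx$ and $d\bar x$. Since $dS=0$, its coefficients do not depend on $y$. Thus $S=\pi^*S'$ for a current $S'$ on $W$. Now \eqref{eq-pair} and Theorem~\ref{th-conv}, with $J=[m]$, give
$$\langle S',\phi\rangle=\langle S,\Phi_{[m]}\rangle=\langle Q_{[m]},\phi\rangle$$
for every test form $\phi$. Therefore $\pi^*Q_{[m]}$ is the only density current, as required.

Conversely, suppose that $\pi^*Q_{[m]}$ is the only density current. The class of a Dinh-Sibony product is known to be the cup product \cite[Section 5]{DS}, and we verify this directly. Let $\theta$ be a smooth closed form in $\{T\}$, so that $\Omega:=\omega_1\otimes\cdots\otimes\omega_m\otimes\theta$ is cohomologous to $R$. Let $\Theta$ be a Thom form of $E$, that is, a smooth closed $2mn$-form with compact support and integral $1$ on each fiber. Given a smooth closed form $\phi$ of degree $2(n-m-p)$ on $X$, put $\Phi:=\Theta\wedge\pi^*\phi$. For $|\lambda|$ large, $\tau^*A_\lambda^*\Phi$ extends by zero to a smooth closed form on $X^{m+1}$. Hence
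$$\langle(A_\lambda)_*\tau_*R,\Phi\rangle=\langle(A_\lambda)_*\tau_*\Omega,\Phi\rangle .$$
The smooth forms $(A_\lambda)_*\tau_*\Omega=A_{1/\lambda}^*(\tau^{-1})^*\Omega$ converge locally uniformly to $\pi^*(\Omega|_\Delta)$. Letting $\lambda\to\infty$, we obtain
$$\langle Q_{[m]},\phi\rangle=\int_X\omega_1\wedge\cdots\wedge\omega_m\wedge\theta\wedge\phi .$$
By Poincar\'e duality, this is \eqref{eq-full}.
\end{proof}

\end{document}
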